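\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\nA}{\mathbb{A}}
\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\nQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\hI}{\widehat{\mathscr{I}}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\udiv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Nullstellensatz and symbolic powers by extension]{Geometric nullstellensatz and symbolic powers from one extension lemma}
\author{Claude}
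\date{Autonomous unpublished manuscript}

\begin{abstract}
Niu used Mather-Jacobian multiplier ideals to carry the geometric nullstellensatz of Ein-Lazarsfeld and the symbolic power containment of Ein-Lazarsfeld-Smith over to arbitrary complex varieties. We give a short proof of both of his theorems at full strength. It rests on one lemma about extending functions from a subvariety, which follows from Kawamata-Viehweg vanishing by a residue computation. No property of Mather-Jacobian multiplier ideals is assumed, and factorizing resolutions, asymptotic multiplier ideals and inversion of adjunction are not used.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $k=\nC$, and varieties are reduced and irreducible. The letter $X$ always denotes a variety of dimension $n\geq 1$. We write $\mf{j}_X$ for its Jacobian ideal and $\hI(\mf{a}^t)$ for the Mather-Jacobian multiplier ideals of \cite{EIM} and \cite{dFD}, whose definition is recalled in Section 2.

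This paper gives a simpler proof of the two main theorems of Niu \cite{Niu}. The first is a nullstellensatz, due to Ein and Lazarsfeld \cite{EL} when $X$ is nonsingular.

\begin{theorem}\label{thm:null}
Suppose that $X$ is projective, $L$ is an ample line bundle on $X$, and $\mf{a}\subseteq\sO_X$ is an ideal sheaf with $\mf{a}\otimes L$ globally generated. Then
$$\hI(\sO_X)\cdot(\sqrt{\mf{a}})^{n\cdot\deg_LX}\subseteq\mf{a}.$$
When $X$ is normal and $\nQ$-Gorenstein, the inclusion also holds with the usual multiplier ideal $\sI(\sO_X)$ in place of $\hI(\sO_X)$.
\end{theorem}

For Cohen-Macaulay $X$, Li, Meng, Su and Zhu \cite{LMSZ} have recently proved the sharper inclusion $(\sqrt{\mf{a}})^{\deg_LX}\subseteq\mf{a}$. Their hypothesis cannot be dropped, whereas Theorem \ref{thm:null} allows any singularities.

The second theorem concerns a reduced closed subscheme $Z\subsetneq X$ with ideal $\mf{q}$. The symbolic power $\mf{q}^{(t)}$ consists of the functions that lie in $\mf{m}_\eta^t\subseteq\sO_{X,\eta}$ at each generic point $\eta$ of $Z$.

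\begin{theorem}\label{thm:symb}
If all components of $Z$ have codimension at most $e$ in $X$, then
$$\hI(\mf{j}_X^{m-1})\cdot\mf{q}^{(me)}\subseteq\mf{q}^m\qquad\text{for all }m\geq1.$$
\end{theorem}

The nonsingular case is the theorem of Ein, Lazarsfeld and Smith \cite{ELS}. On singular varieties, reduction to characteristic $p$ gives the inclusion with the factor $\mf{j}_X^{m+1}$ (Hochster and Huneke \cite{HH}) and with the factor $\mf{j}_X^m$ (Takagi \cite{Tak06}; see also \cite[\S1]{Niu}). Both of these ideals are contained in $\hI(\mf{j}_X^{m-1})$.

Niu's proofs are built on three results of Ein, Ishii and Musta\c{t}\u{a}: the sheaves $\hI$ lie in $\sO_X$, they are subadditive, and they satisfy Skoda's theorem \cite[2.14, 3.14, 3.15]{EIM}. That theory uses the factorizing resolutions of Bravo and Villamayor \cite{BV}, Eisenstein's refinement of them and his adjunction formula \cite{Eis}, and a local vanishing theorem proved through linkage. For Theorem \ref{thm:symb} Niu also needs asymptotic multiplier ideals and a central lemma about them, which he proves either with another factorizing resolution or by inversion of adjunction.

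We replace all of this by Lemma \ref{lem:ext}, which extends functions from a subvariety, and apply it three times.
\begin{itemize}
\item[(1)] Extension from $X$ to an affine space shows that $\hI(\sO_X)\subseteq\sO_X$.
\item[(2)] Extension from a graph in $X\times\nA^d$ gives the division needed in both theorems.
\item[(3)] Extension from the diagonal of $X^m$ writes a function as a sum of $m$-fold products.
\end{itemize}
Besides textbook facts on resolutions, intersection numbers and reductions of ideals, the only input is the vanishing of one $H^1$.

The overall strategies are still those of \cite{EL} and \cite{ELS}, and several other ideas are borrowed. Lemma \ref{lem:ext} is an algebraic relative of the Ohsawa-Takegoshi-Manivel theorem \cite{Man}. Its closest predecessors are the restriction theorems of \cite{Tak10}, \cite{Eis} and \cite{EIM}, and the divisor in its proof is the one that defines Takagi's adjoint ideal. The difference is that we compute directly on the exceptional divisor over the subvariety. An ordinary log resolution is then enough, and the ambient variety can be arbitrary, so one statement covers all three uses. Deducing division from extension is an idea of Ohsawa \cite{Ohs}, and the use of the diagonal comes from \cite{DEL}. In place of an asymptotic construction we take the $m$-th root of a single function, as Murayama \cite{Mur} does for regular rings.

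Section 2 proves the extension lemma and describes the two kinds of multiplier ideals in a common form. Theorems \ref{thm:null} and \ref{thm:symb} are proved in Sections 3 and 4.

\section{Multiplier ideals and extension}

All varieties denoted by $X$, $V$ or $W$ in this section are affine. A \emph{divisor over} $X$ is a prime divisor $F$ on a normal variety with a birational morphism to $X$, not necessarily proper. We identify it with its valuation $v=\ord_F$, which applies to rational functions, to fractional ideals and to rational forms of top degree.

A \emph{weight} on $X$ is a formal product $\mf{b}=\prod\mf{b}_i^{t_i}$ of finitely many nonzero fractional ideals, with rational exponents $t_i\geq0$. We put $v(\mf{b})=\sum t_iv(\mf{b}_i)$.

\begin{definition}
For a nonzero rational $n$-form $\omega$ and a weight $\mf{b}$ on $X$, set
$$\sJ(\omega,\mf{b})=\{h\in k(X)\ :\ v(h\omega)+1>v(\mf{b})\text{ for every divisor $v$ over }X\}.$$
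\end{definition}

This is the usual multiplier module of $\mf{b}$, divided by $\omega$. Take a projective resolution $Y\to X$ on which $\mf{b}_i\sO_Y=\sO_Y(-B_i)$ and the fractional part of $B=\sum t_iB_i$ has simple normal crossing support. Then
\begin{equation}\label{eq:res}
\sJ(\omega,\mf{b})=H^0\bigl(Y,\sO_Y(\udiv_Y\omega-\lfloor B\rfloor)\bigr).
\end{equation}
Indeed, the right side imposes the defining inequalities for the divisors on $Y$. The remaining ones follow because the pair $(Y,B-\lfloor B\rfloor)$ is klt \cite[Corollary 2.31]{KM}. In particular $\sJ(\omega,\mf{b})$ is a finitely generated module whose formation commutes with localization. On a product $X_1\times X_2$ we may use the product of two such resolutions, and the K\"unneth formula gives
\begin{equation}\label{eq:kun}
\sJ(\omega_1\wedge\omega_2,\mf{b}_1\mf{b}_2)=\sJ(\omega_1,\mf{b}_1)\otimes_k\sJ(\omega_2,\mf{b}_2)
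\end{equation}
for forms $\omega_i$ and weights $\mf{b}_i$ pulled back from $X_i$.

We use Kawamata-Viehweg vanishing in the following form \cite[Theorem 1-2-3]{KMM}.

\begin{theorem}\label{thm:kv}
Let $Y\to W$ be a projective birational morphism with $Y$ nonsingular and $W$ affine. Let $M$ be a $\nQ$-divisor on $Y$ which is nef over $W$ and whose fractional part has simple normal crossing support. Then $H^1(Y,\sO_Y(K_Y+\lceil M\rceil))=0$.
\end{theorem}

Now let $V\subset W$ be a closed subvariety of codimension $c\geq1$, with $W$ nonsingular at the generic point $\xi$ of $V$. We fix the following data:
\begin{itemize}
\item regular functions $g_1,\dots,g_r$ on $W$ that generate the maximal ideal $\mf{m}$ of $\sO_{W,\xi}$;
\item a rational top form $\Theta$ on $W$ that generates the canonical sheaf at $\xi$;
\item a nonzero rational top form $\omega$ on $V$.
\end{itemize}
Lift $\omega$ to a form $\widetilde\omega$ on $W$ that is regular at $\xi$. For each $c$-element subset $\alpha\subseteq\{1,\dots,r\}$, write $dg_\alpha=\bigwedge_{i\in\alpha}dg_i$ and put
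$$\Delta_\alpha=\frac{dg_\alpha\wedge\widetilde\omega}{\Theta}\Big|_V\in k(V).$$
By the conormal sequence at $\xi$, the function $\Delta_\alpha$ is independent of the lift and linear in $\omega$. Up to a nonzero factor independent of $\alpha$, it is the determinant of the vectors $g_i$, $i\in\alpha$, in the $c$-dimensional space $\mf{m}/\mf{m}^2$. We call the fractional ideal $\mf{e}$ generated by the $\Delta_\alpha$ the \emph{Jacobian of the data}.

A weight $\mf{b}$ on $W$ is \emph{trivial at} $\xi$ if $\mf{b}_i\sO_{W,\xi}=\sO_{W,\xi}$ for all $i$. It then restricts to a weight $\mf{b}|_V$ on $V$. Moreover, every element of $\sJ(\Theta,\mf{b})$ is regular at $\xi$, as one sees by testing the prime divisors of $W$ through $\xi$.

\begin{lemma}\label{lem:ext}
If $\mf{b}$ is trivial at $\xi$, then every $h\in\sJ(\omega,\mf{e}\cdot\mf{b}|_V)$ is the restriction to $V$ of an element of $\sJ(\Theta,\mf{b})$.
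\end{lemma}

\begin{proof}
Take a log resolution $Y\to W$ of $(g_1,\dots,g_r)$ and $\mf{b}$. Write $(g_1,\dots,g_r)\sO_Y=\sO_Y(-G)$, and let $B$ be the $\nQ$-divisor of $\mf{b}$. Since $Y$ dominates the blow-up of $(g_1,\dots,g_r)$, one component $E$ of $G$ is the strict transform of the exceptional divisor $\nP(\mf{m}/\mf{m}^2)$ over $\xi$. It is nonsingular and maps onto $V$. Its coefficients in $G$, $B$ and $\udiv_Y\Theta$ are $1$, $0$ and $c-1$. Hence $E$ does not occur in
$$D=\udiv_Y\Theta+E-cG-\lfloor B\rfloor.$$

The line bundles $\sO_Y(-G)$ and $\sO_Y(-B_i)$ are globally generated, so Theorem \ref{thm:kv} with $M=-cG-B$ gives $H^1(Y,\sO_Y(D-E))=0$. Thus restriction of functions
$$H^0(Y,\sO_Y(D))\longrightarrow H^0(E,\sO_E(D|_E))$$
is surjective. The source lies in $\sJ(\Theta,\mf{b})$ by \eqref{eq:res}, because $E\leq cG$. We may assume $h\neq0$, and we regard $h$ as a function on $E$ through $k(V)\subseteq k(E)$. It remains to see that $h$ lies in the target.

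\begin{claim}
For each prime divisor $F$ on $E$, with valuation $v$, one has $v(h)+\ord_F(D|_E)\geq0$.
\end{claim}

To prove the claim, choose $\alpha$ with $v(\Delta_\alpha)=v(\mf{e})$, and renumber so that $\alpha=\{1,\dots,c\}$. Then $g_1,\dots,g_c$ is a basis of $\mf{m}/\mf{m}^2$. Put $t_j=(g_j/g_1)|_E$, so that $k(E)=k(V)(t_2,\dots,t_c)$. After permuting $g_1,\dots,g_c$ we may assume that $v(t_i)\geq0$ for $i\leq c$.

By Cramer's rule, each $g_j$ is a combination of $g_1,\dots,g_c$ in $\mf{m}/\mf{m}^2$ with coefficients of the form $\pm\Delta_{\alpha'}/\Delta_\alpha$ or $0$. These have nonnegative value by the choice of $\alpha$. So $v(t_j)\geq0$ for every $j$, which means that $g_1$ is a local equation of $G$ at the generic point of $F$. Near that point, therefore,
$$D=\udiv_Y(\Theta/g_1^c)+E-\lfloor B\rfloor.$$
Write $dt=dt_2\wedge\dots\wedge dt_c$. From the identity
$$\frac{dg_1\wedge\dots\wedge dg_c}{g_1^c}=\frac{dg_1}{g_1}\wedge d\Bigl(\frac{g_2}{g_1}\Bigr)\wedge\dots\wedge d\Bigl(\frac{g_c}{g_1}\Bigr)$$
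we see that the residue of $\Theta/g_1^c$ along $E$ is $\Delta_\alpha^{-1}\,dt\wedge\omega$. Adjunction and the inequality $\lfloor B\rfloor|_E\leq B|_E$ now give
$$v(h)+\ord_F(D|_E)\ \geq\ v(h\,dt\wedge\omega)-v(\mf{e})-v(\mf{b}|_V).$$

The functions $t_2,\dots,t_c$ are regular at the generic point of $F$, so $v$ is a divisor over $\nA^{c-1}\times V$. By \eqref{eq:kun}, on that variety $h\in\sJ(dt\wedge\omega,\mf{e}\cdot\mf{b}|_V)$. Hence the right side of the last inequality is greater than $-1$. The left side is an integer, so the claim and the lemma follow.
\end{proof}

We turn to the ideals in the theorems. Let $\mf{a}\neq0$ be an ideal, and let $f:Y\to X$ be a log resolution of $\mf{j}_X\cdot\mf{a}$, with $\mf{j}_X\sO_Y=\sO_Y(-J_{Y/X})$ and $\mf{a}\sO_Y=\sO_Y(-A)$. The image of $f^*\Omega^n_X\to\Omega^n_Y$ has the form $\Omega^n_Y(-\widehat K_{Y/X})$ for a divisor $\widehat K_{Y/X}$. By definition,
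$$\hI(\mf{a}^t)=f_*\sO_Y(\widehat K_{Y/X}-J_{Y/X}-\lfloor tA\rfloor).$$
When $X$ is normal and $\nQ$-Gorenstein, $\sI(\sO_X)=f_*\sO_Y(\lceil K_Y-f^*K_X\rceil)$.

Fix a nonzero rational $n$-form $\omega$ on $X$. Embed $X$ as a closed subvariety of $\nA^N$, $N>n$, with coordinates $x_1,\dots,x_N$. Let $\mf{d}$ be the Jacobian of the data consisting of generators $g_j$ of the ideal of $X$, the form $\Theta=dx_1\wedge\dots\wedge dx_N$, and $\omega$. For each $n$-element subset $\beta\subseteq\{1,\dots,N\}$ write $dx_\beta|_X=p_\beta\,\omega$, and let $\mf{p}$ be the fractional ideal generated by the $p_\beta$. The first assertion below is a version of \cite[Lemma 3.3]{EIM}.

\begin{proposition}\label{prop:mj}
With this notation the following hold.
\begin{itemize}
\item[(1)] $\mf{j}_X=\mf{d}\,\mf{p}$.
\item[(2)] $\hI(\mf{a}^t)=\sJ(\omega,\mf{d}\,\mf{a}^t)$ for every rational $t\geq0$.
\item[(3)] $\hI(\sO_X)=\sJ(\omega,\mf{d})\subseteq\sO(X)$.
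\item[(4)] If $X$ is normal and $s\cdot\udiv_X\omega=\udiv_X u$ for some integer $s\geq1$ and some $u\in k(X)^*$, then $\sI(\sO_X)=\sJ(\omega,u^{1/s})\subseteq\sO(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The ideal $\mf{j}_X$ is generated by the minors of size $N-n$ of $(\partial g_j/\partial x_i)$. Up to sign, these are the functions $(dg_\alpha\wedge dx_\beta/\Theta)|_X=\Delta_\alpha p_\beta$.

(2) The product of $\mf{d}\sO_Y$ and $\mf{p}\sO_Y$ is invertible by (1), so each factor is invertible. Write them as $\sO_Y(-Q)$ and $\sO_Y(-P)$. Then $J_{Y/X}=Q+P$. Since the forms $dx_\beta$ generate $\Omega_X^n$, we also have $\widehat K_{Y/X}=\udiv_Y\omega+P$. Thus $\widehat K_{Y/X}-J_{Y/X}=\udiv_Y\omega-Q$, and \eqref{eq:res} applies.

(3) Lemma \ref{lem:ext} with the trivial weight shows that each element of $\sJ(\omega,\mf{d})$ extends to an element of $\sJ(\Theta,1)=k[x_1,\dots,x_N]$.

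(4) Here $K_Y-f^*K_X=\udiv_Y\omega-\frac1s\udiv_Yu$, so the equality is \eqref{eq:res}. An element of $\sJ(\omega,u^{1/s})$ has no pole along any prime divisor of $X$, and so it is regular.
\end{proof}

\section{The nullstellensatz on a projective variety}

Two ingredients go into Theorem \ref{thm:null}. The first is a division theorem of Skoda type, which we obtain by extending from a graph.

\begin{proposition}\label{prop:div}
Let $X$ be affine, let $\mf{b}$ be a weight, and let $\mf{a}\neq0$ be an ideal. Let $x\in X$ be a point, not necessarily closed, and let $d\geq1$ be an integer with $\dim\sO_{X,x}\leq d$. Then
$$\sJ(\omega,\mf{b}\,\mf{a}^d)_x\subseteq\bigl(\mf{a}\cdot\sJ(\omega,\mf{b})\bigr)_x.$$
\end{proposition}

\begin{proof}
In a Noetherian local ring of dimension at most $d$ with infinite residue field, every ideal is integral over a subideal generated by $d$ elements \cite{NR}. After shrinking $X$ around $x$ we may therefore assume that $\mf{a}$ is integral over $(a_1,\dots,a_d)\subseteq\mf{a}$. These two ideals have the same value at every divisor over $X$.

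Let $W=\nA^d\times X$, with coordinates $y_i$ on $\nA^d$, and let $V\cong X$ be the graph defined by $g_i=y_i-a_i$. Put $dy=dy_1\wedge\dots\wedge dy_d$ and $\Theta=dy\wedge\omega$. The Jacobian of these data is the unit ideal, because $da_i\wedge\omega=0$. The weight $(y_1,\dots,y_d)^d\,\mf{b}$ is trivial at the generic point of $V$ and restricts to $(a_1,\dots,a_d)^d\,\mf{b}$. By Lemma \ref{lem:ext} and \eqref{eq:kun}, every $h\in\sJ(\omega,\mf{b}\,\mf{a}^d)$ is obtained by substituting $y_i=a_i$ in an element of
$$\sJ\bigl(dy,(y_1,\dots,y_d)^d\bigr)\otimes_k\sJ(\omega,\mf{b}).$$
The first factor consists of polynomials. They vanish at the origin, since the order $v$ at the origin satisfies $v(dy)+1=d$. Hence $h\in\mf{a}\cdot\sJ(\omega,\mf{b})$.
\end{proof}

The second ingredient is the degree estimate of Ein and Lazarsfeld \cite[Proposition 3.1]{EL}. We include their computation, in the weak form that we need.

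\begin{proposition}\label{prop:deg}
Let $X$, $L$ and $\mf{a}\neq0$ be as in Theorem \ref{thm:null}, and put $\delta=\deg_LX$. Then $\delta\cdot v(\sqrt{\mf{a}})\geq v(\mf{a})$ for every divisor $v$ over $X$.
\end{proposition}

\begin{proof}
Let $X^+$ be the normalized blow-up of $\mf{a}$. Write $\mf{a}\sO_{X^+}=\sO_{X^+}(-E)$ with $E=\sum r_iE_i$, and let $H$ be the pull-back of $L$. The class $M=H-E$ is globally generated by the sections of $\mf{a}\otimes L$. These sections define a finite morphism $X^+\to X\times\nP^r$, which shows that $H+M$ is ample. Now
$$\delta=H^n\geq H^n-M^n=\sum_ir_i\sum_{j=0}^{n-1}\bigl(E_i\cdot H^j\cdot M^{n-1-j}\bigr).$$
The intersection numbers on the right are nonnegative integers. For each $i$ at least one of them is positive, because $E_i\cdot(H+M)^{n-1}>0$. So $r_i\leq\delta$ for all $i$. Local sections of $\sqrt{\mf{a}}$ vanish on every $E_i$, and $X^+$ is normal. Therefore $(\sqrt{\mf{a}})^\delta\sO_{X^+}\subseteq\mf{a}\sO_{X^+}$. Since $v$ has a center on $X^+$, the inequality follows.
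\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
We may assume $\mf{a}\neq0$ and work on a small affine open subset of $X$. By Proposition \ref{prop:mj}(3) and (4), each of the two multiplier ideals in the theorem has the form $\sJ(\omega,\mf{b})$ there, and is contained in $\sO_X$. Proposition \ref{prop:deg} gives $v(g)\geq n\,v(\mf{a})$ for all $g\in(\sqrt{\mf{a}})^{n\delta}$ and all $v$. Together with Proposition \ref{prop:div}, applied at every point with $d=n$, this yields
$$\sJ(\omega,\mf{b})\cdot(\sqrt{\mf{a}})^{n\delta}\subseteq\sJ(\omega,\mf{b}\,\mf{a}^n)\subseteq\mf{a}\cdot\sJ(\omega,\mf{b})\subseteq\mf{a}.\qedhere$$
\end{proof}

\section{Symbolic powers and ordinary powers}

Theorem \ref{thm:symb} is local, so we take $X$ affine and keep the notation of Proposition \ref{prop:mj}. The next lemma is the only case of subadditivity that we need. It comes from one extension, from the diagonal of $X^m$.

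\begin{lemma}\label{lem:root}
For every nonzero $u\in\sO(X)$ and every $m\geq1$,
$$u\cdot\hI(\mf{j}_X^{m-1})\subseteq\hI(u^{1/m})^m.$$
\end{lemma}

\begin{proof}
The case $m=1$ is immediate from the definition, so let $m\geq2$. Let $W=X^m$ and let $V\cong X$ be the diagonal. A superscript $(l)$ will denote pull-back from the $l$-th factor. The diagonal is defined by the functions $x_i^{(l)}-x_i^{(1)}$ with $2\leq l\leq m$. Take $\Theta=\omega^{(1)}\wedge\dots\wedge\omega^{(m)}$, and lift $\omega$ to $\omega^{(1)}$.

Since $dx_i^{(1)}\wedge\omega^{(1)}=0$, a form $dg_\alpha\wedge\omega^{(1)}$ vanishes unless $\alpha$ selects a set $\beta_l$ of exactly $n$ coordinates for each $l\geq2$. In that case $\Delta_\alpha=\pm p_{\beta_2}\cdots p_{\beta_m}$. So the Jacobian of the data is $\mf{p}^{m-1}$.

The weight $\mf{b}=\prod_{l=1}^m(\mf{d}\,u^{1/m})^{(l)}$ is trivial at the generic point of $V$ and restricts to $\mf{d}^mu$. By Proposition \ref{prop:mj}(1) and (2),
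$$u\cdot\hI(\mf{j}_X^{m-1})=\sJ(\omega,\mf{d}\,\mf{j}_X^{m-1}u)=\sJ(\omega,\mf{p}^{m-1}\cdot\mf{b}|_V).$$
By Lemma \ref{lem:ext} and \eqref{eq:kun}, every element of this module is the restriction of an element of
$$\sJ(\Theta,\mf{b})=\sJ(\omega,\mf{d}\,u^{1/m})^{\otimes m}=\hI(u^{1/m})^{\otimes m}.$$
Restriction to the diagonal turns tensor products into products, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symb}]
Let $u\in\mf{q}^{(me)}$ be nonzero. By Lemma \ref{lem:root} it suffices to show that $\hI(u^{1/m})\subseteq\mf{q}$. The left side is an ideal by Proposition \ref{prop:mj}(3), and $\mf{q}$ is radical. So the inclusion may be checked at each generic point $\eta$ of $Z$.

On a neighborhood of $\eta$ we have $u\in\mf{q}^{me}$, and hence $v(u)/m\geq e\,v(\mf{q})$ for all divisors $v$ over that neighborhood. Since $1\leq\dim\sO_{X,\eta}\leq e$, Proposition \ref{prop:div} gives
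$$\hI(u^{1/m})_\eta\subseteq\sJ(\omega,\mf{d}\,\mf{q}^e)_\eta\subseteq\bigl(\mf{q}\cdot\sJ(\omega,\mf{d})\bigr)_\eta\subseteq\mf{q}_\eta.\qedhere$$
\end{proof}

\begin{remark}
The same argument gives the variant for higher symbolic powers stated in \cite[\S4]{Niu}. In the proof of Proposition \ref{prop:div}, use the weight $(y_1,\dots,y_d)^l$ with $l\geq d$. The extension then vanishes to order at least $l+1-d$ along $y=0$, so
$$\sJ(\omega,\mf{b}\,\mf{a}^l)_x\subseteq\bigl(\mf{a}^{l+1-d}\sJ(\omega,\mf{b})\bigr)_x.$$
For $l\geq e$ and $0\neq u\in\mf{q}^{(ml)}$ this shows that $\hI(u^{1/m})\subseteq\mf{q}^{(l+1-e)}$. Lemma \ref{lem:root} then yields
$$\hI(\mf{j}_X^{m-1})\cdot\mf{q}^{(ml)}\subseteq\bigl(\mf{q}^{(l+1-e)}\bigr)^m.$$
\end{remark}

\end{document}
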